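\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal{W}}

\title{Minimal $k$-Positivity Tests: Classifying Seeds and Double Wiring Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A matrix is $k$-positive if its minors of order at most $k$ are positive. Brosowsky, Chepuri, and Mason obtained $k$-positivity tests of size $n^2$ for $n\times n$ matrices by adding $(n-k)^2$ test variables to the seeds of certain sub-cluster algebras, and asked which other seeds and double wiring diagrams give tests. We prove that every other $k$-seed needs more test variables. We then classify the $k$-seeds and double wiring diagrams that extend to a test of size $n^2$ using minors or, equivalently, irreducible polynomials. For $k=2$ we also classify the diagrams that extend using arbitrary rational functions. Along the way we prove both conjectures of their paper: every $k$-positivity test has at least $n^2$ members, and every solid $k$-minor is $k$-essential.
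\end{abstract}
\maketitle

\section{Introduction}

A real $n\times n$ matrix is \emph{$k$-positive} if each of its minors of order at most $k$ is positive, and \emph{totally positive} if it is $n$-positive. Few of these minors have to be checked. Fekete~\cite{Fekete} reduced total positivity to the solid minors, and Gasca and Pe\~na~\cite{GP} reduced it to the $n^2$ initial minors. Fomin and Zelevinsky~\cite{FZ} attached a test of size $n^2$ to each double wiring diagram, and these tests are seeds of one cluster algebra~\cite{FWZ}.

For general $k$, a test of size $n^2$ appears in~\cite{FJ,FJS}. The closest work to ours is that of Brosowsky, Chepuri, and Mason~\cite{BCM}. They discard the minors of order greater than $k$ from a seed to get a \emph{$k$-seed}, and then add \emph{test variables} to recover a test. Their main theorem shows that $(n-k)^2$ solid $k$-minors suffice for a family of double wiring diagrams indexed by Young diagrams. The resulting sub-cluster algebras for $k=2$ are studied in~\cite{CJS}. The authors of~\cite{BCM} ask which other sub-cluster algebras and diagrams give tests. They also conjecture that $n^2$ is the least size of a test, and that every solid $k$-minor is $k$-essential. They prove the second conjecture for $k\le 3$.

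In this paper, we prove both conjectures and replace the sufficient condition of~\cite{BCM} by two classifications, valid for all $n$ and $k$. First, every $k$-seed needs at least $(n-k)^2$ test variables, even if these are arbitrary rational functions, and equality is possible only for the sub-cluster algebras found in~\cite{BCM} (Theorem~\ref{thm:number}). Second, the minors of order at most $k$ in a seed of minors extend to a test of $n^2$ irreducible polynomials exactly when they involve no two entries $x_{ij},x_{i'j'}$ with $i'\ge i+k$ and $j'\ge j+k$ (Theorem~\ref{thm:main}). For a double wiring diagram, this says that at each crossing in track $k$, the $k$ lowest wires of the other color have consecutive labels.

Section~\ref{sec:bg} collects the definitions and the results we quote. Section~\ref{sec:size} proves the lower bound $n^2$ by a parity argument on leading monomials, which is also the source of our later obstructions. In Section~\ref{sec:ess} we find all $k$-essential minors and show that each occurs as a factor in every test. Section~\ref{sec:seeds} contains the two classifications. In Section~\ref{sec:rat} we show that irreducibility can be dropped from Theorem~\ref{thm:main} exactly when $k\in\{1,n-1,n\}$, and we classify double wiring diagrams without it when $k=2$.

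One problem remains open. For $2\le k\le n-2$, we do not determine all $k$-seeds that extend to a test of size $n^2$ using arbitrary rational functions. For double wiring diagrams, only the range $3\le k\le n-2$ is left.

\section{Background}\label{sec:bg}

Fix $1\le k\le n$ and put $m=n-k+1$. We write $[i,j]=\{i,\dots,j\}$ and $[n]=[1,n]$, and shorten $J\cup\{a\}$ to $Ja$. Let $X=(x_{ij})$ be an $n\times n$ matrix of indeterminates, and let $\Delta_{I,J}$ be its minor with rows $I$ and columns $J$.

\begin{definition}
The minor $\Delta_{I,J}$ is \emph{solid} if $I$ and $J$ are intervals. A solid minor is \emph{initial} if $1\in I\cup J$, and is a \emph{corner minor} if it involves $x_{n1}$ or $x_{1n}$. We set $R_i=[i,i+k-1]$, so the solid $k$-minors are $s_p=s_{ij}=\Delta_{R_i,R_j}$ for $p=(i,j)\in[m]^2$.
\end{definition}

\begin{definition}
A \emph{$k$-positivity test}, or simply a \emph{test}, is a finite set of real rational functions of $X$ such that a real matrix is $k$-positive if and only if all of them are defined and positive at it.
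\end{definition}

\begin{theorem}[{\cite[Theorem 2.3]{FJS}}]\label{thm:FJS}
The solid $k$-minors and the initial minors of order less than $k$ form a test of size $n^2$, called the \emph{$k$-initial minors test}.
\end{theorem}

We use two classical identities. Let $D_t(i,j)$ be the solid $t$-minor with lower right entry $x_{ij}$, with $D_0=1$. Then
\begin{equation}\label{eq:carroll}
D_t(i,j)D_t(i-1,j-1)=D_t(i-1,j)D_t(i,j-1)+D_{t+1}(i,j)D_{t-1}(i-1,j-1).
\end{equation}
For $|I|=|J|+1$, a row $r\notin I$, and columns $a<b<c$ outside $J$,
\begin{equation}\label{eq:three}
\Delta_{Ir,Jac}\,\Delta_{I,Jb}=\Delta_{Ir,Jab}\,\Delta_{I,Jc}+\Delta_{Ir,Jbc}\,\Delta_{I,Ja}.
\end{equation}

Append to $X$ an antidiagonal matrix with alternating entries $\pm1$, and label the columns $1,\dots,n,\bar n,\dots,\bar1$. With the right choice of signs, $\Delta_{I,J}$ becomes the Pl\"ucker coordinate on $\mathrm{Gr}(n,2n)$ indexed by $J\cup\{\bar r: r\notin I\}$. Weak separation~\cite{LZ,OPS} then takes the following form.

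\begin{definition}
The \emph{sign word} of $(\Delta_{I,J},\Delta_{I',J'})$ is formed by reading the columns in increasing order and then the rows in decreasing order. Record $+$ at elements of $J\setminus J'$ and $I'\setminus I$, and $-$ at elements of $J'\setminus J$ and $I\setminus I'$. The two minors are \emph{weakly separated} if this word has no alternating subsequence of length four. A \emph{maximal collection} is an inclusion-maximal set of pairwise weakly separated minors. We always omit the empty minor, which equals $1$.
\end{definition}

The \emph{total positivity cluster algebra} is the polynomial ring in the $x_{ij}$, with the cluster structure inherited from $\mathrm{Gr}(n,2n)$~\cite{Scott,FWZ}. Its extended clusters consisting of minors are exactly the maximal collections~\cite[Theorem 1.6]{OPS}, and each contains all corner minors.

A \emph{square move} is a mutation whose exchange relation is a three-term Pl\"ucker relation. It exchanges two minors, and the neighbors of the mutated vertex are the four other minors in the relation, which we call \emph{companions}. Up to transposition there are three types, where $a<b<c<d$ and $r<r'$:
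\begin{enumerate}[label=(\Roman*)]
\item $\Delta_{I,Jac}\leftrightarrow\Delta_{I,Jbd}$, with companions $\Delta_{I,Jab},\ \Delta_{I,Jbc},\ \Delta_{I,Jcd},\ \Delta_{I,Jad}$;
\item $\Delta_{Ir,Jac}\leftrightarrow\Delta_{I,Jb}$, with companions $\Delta_{Ir,Jab},\ \Delta_{Ir,Jbc},\ \Delta_{I,Ja},\ \Delta_{I,Jc}$;
\item $\Delta_{Ir,Ja}\leftrightarrow\Delta_{Ir',Jb}$, with companions $\Delta_{Ir,Jb},\ \Delta_{Ir',Ja},\ \Delta_{Irr',Jab},\ \Delta_{I,J}$.
\end{enumerate}

\begin{theorem}[Oh--Speyer {\cite[Theorem 1.2]{OS}}]\label{thm:OS}
Any two maximal collections are joined by a sequence of square moves that never removes a minor common to both.
\end{theorem}

The next definition is from~\cite{BCM}.

\begin{definition}
Let $\W$ be a maximal collection and $\W_{\le k}$ its set of minors of order at most $k$. In the seed of $\W$, call the other vertices \emph{dead}. Freezing their neighbors and deleting the dead vertices gives a seed $\Sigma_k(\W)$ with extended cluster $\W_{\le k}$. A \emph{$k$-seed} is a seed mutation equivalent to some $\Sigma_k(\W)$.
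\end{definition}

\begin{definition}
A \emph{completion} of a set $C$ of functions is a set $F$ of rational functions, called \emph{test variables}, such that $C\cup F$ is a test. It is \emph{tight} if $|C|+|F|=n^2$. A completion of a $k$-seed is a completion of its extended cluster.
\end{definition}

Exchange relations are subtraction-free, so mutation equivalent $k$-seeds have the same completions. It is therefore enough to study the sets $\W_{\le k}$.

A \emph{double wiring diagram} consists of $n$ red and $n$ blue wires, with any two of the same color crossing once. At the left end, the blue labels increase and the red labels decrease from bottom to top. A chamber in \emph{track} $t$ has $t$ wires of each color below it, and carries the minor whose rows are the red ones and whose columns are the blue ones. These minors form a maximal collection, so the diagram has a $k$-seed. We record a diagram as a word, writing $e_t$ for a red crossing in track $t$ and $f_t$ for a blue one.

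\begin{definition}
Write $(i,j)\prec(i',j')$ if $i<i'$ and $j<j'$. A \emph{staircase} is the set of points on a lattice path from $(m,1)$ to $(1,m)$ with steps $(-1,0)$ and $(0,1)$.
\end{definition}

A subset of $[m]^2$ containing no pair $p\prec q$ has at most one point on each of the $2m-1$ diagonals $j-i=\text{const}$. It meets all of them if and only if it is a staircase.

\begin{theorem}[{\cite[Proposition 5.6 and Theorem 5.7]{BCM}}]\label{thm:BCM}
Consider the diagrams that interleave the words $r_{n-1},\dots,r_1$ with the words $b_1,\dots,b_{n-1}$, where $r_i=e_{n-i}\cdots e_1$ and $b_i=f_1\cdots f_{n-i}$. In each, the minors in track $k$ are the $s_p$ for $p$ in a staircase, and every staircase occurs. The other $(n-k)^2$ solid $k$-minors are a tight completion of its $k$-seed.
\end{theorem}

We call a $k$-seed \emph{fundamental} if it is mutation equivalent to the $k$-seed of one of these diagrams.

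\section{The Size of a \texorpdfstring{$k$}{k}-Positivity Test}\label{sec:size}

\begin{definition}
A \emph{chart} is an ordered test $z=(z_1,\dots,z_{n^2})$ whose members generate the field $\mathbb R(x_{ij})$.
\end{definition}

\begin{lemma}\label{lem:chart}
The $k$-initial minors test is a chart. Let $z^0$ assign positive values to the initial minors of order less than $k$ and nonnegative values to the $s_p$. Then the $x_{ij}$, as rational functions of $z$, are defined at $z^0$, and their values form a $(k-1)$-positive matrix.
\end{lemma}

\begin{proof}
The test consists of the minors $z_{ij}=D_h(i,j)$ with $h=\min\{i,j,k\}$. Order the entries row by row. Then $z_{ij}$ is $x_{ij}D_{h-1}(i-1,j-1)$ plus a polynomial in earlier entries. So we can solve for the entries one at a time, and the test is a chart.

Suppose that the entries before $x_{ij}$ are defined at $z^0$, and that the solid minors of order less than $k$ formed from them are positive. Then $D_{h-1}(i-1,j-1)>0$, so $x_{ij}$ is defined at $z^0$. We have $D_h(i,j)\ge0$, with strict inequality if $h<k$. Now \eqref{eq:carroll} gives $D_t(i,j)>0$ for $t=h-1,\dots,1$ in turn. Thus all solid minors of order less than $k$ are positive, and Theorem~\ref{thm:FJS} finishes the proof.
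\end{proof}

Fix a chart $z$. For a nonzero polynomial $P$ in $z$, let $\nu(P)\in\mathbb Z^{n^2}$ be its lexicographically smallest exponent vector, and put $\nu(P/Q)=\nu(P)-\nu(Q)$. If $f$ is defined and nonzero at a point where $z_1=\dots=z_r=0$, then its numerator and denominator both have terms free of these variables. So in that case
\begin{equation}\label{eq:unit}
\nu(f)=\nu\bigl(f|_{z_1=\dots=z_r=0}\bigr),\quad\text{and the first $r$ coordinates of $\nu(f)$ are zero.}
\end{equation}

The next lemma is an elementary instance of Br\"ocker's method of fans in real algebraic geometry; see~\cite{ABR}.

\begin{lemma}\label{lem:parity}
For any chart and any test $T$, the vectors $\nu(f)$ for $f\in T$, reduced modulo $2$, span $\mathbb F_2^{n^2}$. In particular, if $|T|=n^2$ they are linearly independent modulo $2$.
\end{lemma}

\begin{proof}
Take $t_i=\varepsilon^{w^{n^2-i}}$, with $w$ large and then $\varepsilon>0$ small. Any given finite set of nonzero polynomials is then dominated by its smallest terms at every point $z=(\sigma_it_i)_i$ with $\sigma\in\{\pm1\}^{n^2}$. So we can arrange that each of these points comes from a matrix $M_\sigma$, and that each $f\in T$ is defined at $M_\sigma$ with sign $c_f\sigma^{\nu(f)}$, where $c_f=\pm1$ does not depend on $\sigma$.

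Since $z$ is a test, $M_\sigma$ is $k$-positive exactly when $\sigma=(1,\dots,1)$. Hence every $c_f$ is $1$. If the vectors did not span, some other $\sigma$ would satisfy $\sigma^{\nu(f)}=1$ for all $f\in T$. That $M_\sigma$ would pass $T$, a contradiction.
\end{proof}

Lemmas~\ref{lem:chart} and~\ref{lem:parity} prove \cite[Conjecture 3.3]{BCM}.

\begin{theorem}\label{thm:size}
For all $1\le k\le n$, the least size of a $k$-positivity test is $n^2$.
\end{theorem}

\section{\texorpdfstring{$k$}{k}-Essential Minors}\label{sec:ess}

\begin{definition}
For $\Delta=\Delta_{I,J}$ of order at most $k$, set
\[
\alpha(\Delta)=(\min I,\min J),\qquad \beta(\Delta)=(\max I-k+1,\ \max J-k+1).
\]
If $\Delta$ has order $k$, its \emph{hull} is the rectangle of points $p\in[m]^2$ with $\alpha(\Delta)\le p\le\beta(\Delta)$ coordinatewise.
\end{definition}

The hull is a single point exactly when $\Delta$ is solid. The following is Fekete's argument, keeping track of the terms that appear.

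\begin{lemma}\label{lem:expand}
Every $k$-minor $\Delta=\Delta_{I,J}$ is a sum $\sum c_ps_p$ over all $p$ in its hull, where each $c_p$ is a nonzero subtraction-free expression in $(k-1)$-minors. The coefficient $c_{\alpha(\Delta)}$ is a product of ratios $\Delta_{A,B}/\Delta_{A,B'}$, whose pairs $(B,B')$ depend only on $J$, and ratios $\Delta_{A,B}/\Delta_{A',B}$, whose pairs $(A,A')$ depend only on $I$. An interval $I$ or $J$ contributes no ratios.
\end{lemma}

\begin{proof}
If $J$ is not an interval, write $J=Kac$ with $a=\min J$ and $c=\max J$, and let $b$ be the least element of $[a,c]\setminus J$. Identity~\eqref{eq:three} expresses $\Delta$ through $\Delta_{I,Kab}$ and $\Delta_{I,Kbc}$, whose column sets have smaller diameter. Their hulls have column ranges $[a,\max(Kb)-k+1]$ and $[\min(Kb),c-k+1]$. Since $|Kb|=k-1$, the union of these is $[a,c-k+1]$, and only the first contains $a$. Repeat until all column sets are intervals, and then treat the rows in the same way.
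\end{proof}

\begin{definition}[\cite{BCM}]
A minor of order at most $k$ is \emph{$k$-essential} if some matrix makes it nonpositive while making every other minor of order at most $k$ positive.
\end{definition}

Which minors of order less than $k$ are $k$-essential is known from \cite[Remark 4.1 and Proposition 4.8]{BCM}. The next theorem settles the remaining case, \cite[Conjecture 4.6]{BCM}, and describes how these minors enter an arbitrary test.

\begin{theorem}\label{thm:ess}
The $k$-essential minors are exactly the solid $k$-minors and the corner minors of order less than $k$. In any test, each of them occurs with odd exponent in the factorization of some member. Hence a test consisting of irreducible polynomials contains a positive multiple of each of them.
\end{theorem}

\begin{proof}
Reflection in the antidiagonal preserves $k$-positivity, so the reflected $k$-initial minors test is also a test. A $k$-essential minor lies in both tests, and so is on the list.

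For each $\delta$ on the list, we find a matrix $M$ at which $\delta$ vanishes and all other minors of order at most $k$ are positive. For $\delta=s_p$, apply Lemma~\ref{lem:chart} with $s_p=0$ and all other coordinates $1$. Every other $k$-minor has a point besides $p$ in its hull, so it is positive by Lemma~\ref{lem:expand}.

The case $k=n$ of this construction gives a point of $\mathrm{Gr}(n,2n)$ where the coordinate indexed by $[n]$ is zero and all others are positive. Moving the first column to the end and multiplying it by $(-1)^{n-1}$ permutes the Pl\"ucker coordinates cyclically. Corner minors are indexed by cyclic intervals, so repeating this shift gives $M$ for each corner minor.

Near $M$, the $k$-positive matrices are those with $\delta>0$. The polynomial $\delta$ is irreducible and its cofactors are nonzero at $M$, so its real zeros near $M$ are Zariski dense in the hypersurface $\delta=0$. Given a test, choose such a zero at which no other irreducible factor of a member vanishes. Some member must change sign as we cross the hypersurface there, and this member contains $\delta$ to an odd power.
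\end{proof}

We now obtain two restrictions on the nonsolid $k$-minors in a test.

\begin{proposition}\label{prop:hit}
Let $C$ be a set of minors of order at most $k$, and suppose $H\subseteq[m]^2$ meets the hull of every $k$-minor in $C$. Then every completion of $C$ has at least $m^2-|H|$ members.
\end{proposition}

\begin{proof}
Use the $k$-initial minors chart, listing the $s_p$ with $p\notin H$ first. Set these to $0$ and all other coordinates to $1$. By Lemmas~\ref{lem:chart} and~\ref{lem:expand}, each $\Delta\in C$ is defined and positive at this point. By \eqref{eq:unit}, the first $m^2-|H|$ coordinates of $\nu(\Delta)$ vanish. By Lemma~\ref{lem:parity}, the vectors of the test variables must span these coordinates modulo $2$.
\end{proof}

\begin{definition}
For a set $T$ of functions, $\Gamma(T)$ is the bipartite graph with an edge from the row set $I$ to the column set $J$ for each $k$-minor $\Delta_{I,J}\in T$, and with no isolated vertices.
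\end{definition}

\begin{proposition}\label{prop:path}
Let $T$ be a test of size $n^2$ containing every $s_p$. If both ends of a simple path in $\Gamma(T)$ are intervals, then so are all its vertices.
\end{proposition}

\begin{proof}
We may assume $k\ge2$. Use the $k$-initial minors chart, listing the $s_{ij}$ first in order of decreasing $i+j$. Setting every $s_p$ to $0$ turns $X$ into a matrix over the field generated by the other coordinates. By Lemmas~\ref{lem:chart} and~\ref{lem:expand}, it has rank $k-1$ and all its $(k-1)$-minors are nonzero. Each such minor is therefore a function of its row set times a function of its column set. By \eqref{eq:unit},
\[
\nu(\Delta_{A,B})=\lambda_0(A)+\mu_0(B)\qquad(|A|=|B|=k-1)
\]
for some integer vectors $\lambda_0(A),\mu_0(B)$ whose first $m^2$ coordinates vanish.

The first $m^2$ coordinates of each $\nu(c_p)$ in Lemma~\ref{lem:expand} also vanish, by \eqref{eq:unit}. So the term indexed by $\alpha(\Delta_{I,J})$ is the unique one with smallest $\nu$. The description of its coefficient gives
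\[
\nu(\Delta_{I,J})=\nu\bigl(s_{\alpha(\Delta_{I,J})}\bigr)+\lambda(I)+\mu(J)\qquad(|I|=|J|=k),
\]
where $\lambda$ and $\mu$ are integer vectors that vanish on intervals.

If the proposition fails, there is a simple path with edges $\Delta_1,\dots,\Delta_\ell$, where $\ell\ge2$, whose ends are intervals and whose other vertices are not. Each interior vertex lies on two of these edges, so
\[
\sum_t\nu(\Delta_t)\equiv\sum_t\nu\bigl(s_{\alpha(\Delta_t)}\bigr)\pmod 2 .
\]
The $\Delta_t$ are distinct nonsolid members of $T$, and every $s_p$ lies in $T$. This dependence contradicts Lemma~\ref{lem:parity}.
\end{proof}

\begin{example}
Let $n=3$ and $k=2$. One of the pentagonal components in \cite[Example 3.2]{BCM} has a seed of eight minors, whose $2$-minors are $s_{21},\Delta_{23,13},\Delta_{12,13},s_{12}$. The set $\{(2,1),(1,2)\}$ meets all four hulls, so no single rational function completes this seed.
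\end{example}

\section{Seeds and Double Wiring Diagrams}\label{sec:seeds}

We first express weak separation through $\alpha$ and $\beta$.

\begin{lemma}\label{lem:ws}
Let $\Delta$ have order at most $k$ and let $\Delta'$ have order $k$. If $\alpha(\Delta)\prec\alpha(\Delta')$ or $\beta(\Delta')\prec\beta(\Delta)$, then $\Delta$ and $\Delta'$ are not weakly separated. If $\Delta'$ is solid, the converse holds.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_{I,J}$ and $\Delta'=\Delta_{I',J'}$. Either inequality gives $I\not\subseteq I'$ and $J\not\subseteq J'$, so there are $i\in I'\setminus I$ and $j\in J'\setminus J$. In the first case the signs alternate at $\min J,\ j,\ i,\ \min I$. In the second they alternate at $j,\ \max J,\ \max I,\ i$.

If $\Delta'$ is solid, the sign word consists of six possibly empty runs, with signs $+,-,+,-,+,-$. The first and third come from the elements of $J$ smaller and larger than $J'$. The fourth and sixth come from the elements of $I$ larger and smaller than $I'$. If neither inequality holds, then the first or sixth run is empty, and so is the third or fourth. In all four cases the sign changes at most twice.
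\end{proof}

\begin{definition}
A set $C$ of minors of order at most $k$ is \emph{narrow} if there are no $\Delta,\Delta'\in C$, possibly equal, with $\alpha(\Delta)\prec\beta(\Delta')$. Equivalently, among all the entries involved in members of $C$, there are no $x_{ij},x_{i'j'}$ with $i'\ge i+k$ and $j'\ge j+k$.
\end{definition}

A \emph{rook path} is a sequence in $[m]^2$ from $(m,1)$ to $(1,m)$ in which consecutive points lie in a common row or column.

\begin{lemma}\label{lem:narrow}
For a set $C$ of minors of order at most $k$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $C$ is narrow.
\item For some staircase $P$, each member of $C$ is weakly separated from each $s_p$ with $p\in P$.
\item The same holds for some rook path $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). Let $Y$ be the set of $p\in[m]^2$ with $p\prec\beta(\Delta')$ for some $\Delta'\in C$. This is a Young diagram inside $[m-1]^2$. Let $P$ consist of the first point outside $Y$ on each diagonal. Then $P$ has no pair $p\prec q$, so it is a staircase. If $\alpha(\Delta)\prec p$ with $\Delta\in C$ and $p\in P$, then $\alpha(\Delta)\le p-(1,1)\in Y$, contradicting (a). Now Lemma~\ref{lem:ws} gives (b).

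Clearly (b) implies (c). Assume (c), and suppose $\alpha(\Delta)=(a,b)\prec(a',b')=\beta(\Delta')$ with $\Delta,\Delta'\in C$. By Lemma~\ref{lem:ws}, $P$ lies in
\[
\{(i,j): i\ge a',\ j\le b\}\ \cup\ \{(i,j): i\le a,\ j\ge b'\}.
\]
The first rectangle contains $(m,1)$ and the second contains $(1,m)$. They share no row or column, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:fund}
If a maximal collection $\W$ contains $s_p$ for all $p$ in a staircase $P$, then $\Sigma_k(\W)$ is fundamental.
\end{proposition}

\begin{proof}
We claim that a minor $\Delta_{I,J}$ of order greater than $k$ that is weakly separated from these $s_p$ is solid. Suppose $J$ omits some $b$ between its extremes. Then at least $k$ integers lie strictly between $\min J$ and $\max J$, so they include an interval $R_j$ containing $b$. Choose $i$ with $(i,j)\in P$. The sign word of $(\Delta_{I,J},s_{ij})$ alternates at $\min J$, $b$, $\max J$, and an element of $I\setminus R_i$. This is a contradiction, and the argument for $I$ is symmetric.

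By Theorems~\ref{thm:OS} and~\ref{thm:BCM}, square moves that keep all these $s_p$ join $\W$ to one of the diagrams in Theorem~\ref{thm:BCM}. Consider one such move. If its six minors have order at most $k$, the mutated vertex has no dead neighbor, and the move is a mutation of the $k$-seed.

Otherwise the move has type (III) by the claim, since in types (I) and (II) one of the minors of largest order is not solid. The two exchanged minors then have a common order $t\ge k$. If $t=k$, they involve the upper left and lower right entries of a $(k+1)\times(k+1)$ submatrix, contradicting Lemma~\ref{lem:narrow}. So $t>k$, and the mutated vertex is dead. At most one of its neighbors is not dead, and that one remains its neighbor. The $k$-seed therefore does not change.
\end{proof}

\begin{corollary}\label{cor:extend}
Every narrow set $C$ of pairwise weakly separated minors lies in the extended cluster of a fundamental $k$-seed consisting of minors. In particular, $C$ has a tight completion by minors.
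\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:ws} and~\ref{lem:narrow}, $C\cup\{s_p:p\in P\}$ is pairwise weakly separated for some staircase $P$. Extend it to a maximal collection, and apply Proposition~\ref{prop:fund} and Theorem~\ref{thm:BCM}.
\end{proof}

Our first classification is a converse to Theorem~\ref{thm:BCM}. It places no restriction on the test variables.

\begin{theorem}\label{thm:number}
Every completion of a $k$-seed has at least $(n-k)^2$ members. A completion of exactly this size exists if and only if the $k$-seed is fundamental. Moreover, $\Sigma_k(\W)$ is fundamental if and only if $\W$ contains $s_p$ for all $p$ in some staircase.
\end{theorem}

\begin{proof}
It suffices to treat $\Sigma_k(\W)$. Let $H$ be the set of points $\alpha(\Delta)$ for the $k$-minors $\Delta\in\W$. It meets all their hulls, and by Lemma~\ref{lem:ws} it has no pair $p\prec q$. So $|H|\le2m-1$, and Proposition~\ref{prop:hit} gives the bound $m^2-(2m-1)=(n-k)^2$.

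Suppose the bound is attained. Then $H$ is a staircase, and no proper subset of $H$ meets all the hulls. So for each $p\in H$ there is a $k$-minor $\Delta_p\in\W$ whose hull meets $H$ only in $p$. Necessarily $\alpha(\Delta_p)=p$. We claim that $\Delta_p=s_p$.

If not, then after transposing we may assume that the hull of $\Delta_p$ contains $p+(0,1)$. This point is not in $H$, so the staircase goes up from $p$. Since $p$ is not in column $m$, it turns right at some point $q$ directly above $p$. Both $q+(1,0)$ and $q+(0,1)$ lie in $H$, so the hull of $\Delta_q$ is $\{q\}$. Then
\[
\beta(\Delta_q)=q\prec p+(0,1)\le\beta(\Delta_p),
\]
contradicting Lemma~\ref{lem:ws}.

Thus attaining the bound forces $\W$ to contain the minors of a staircase. This makes $\Sigma_k(\W)$ fundamental by Proposition~\ref{prop:fund}, and a fundamental $k$-seed attains the bound by Theorem~\ref{thm:BCM}.
\end{proof}

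A smaller $k$-seed can use more test variables and still have a tight completion. To decide when this happens, we need one more fact.

\begin{lemma}\label{lem:conn}
For every maximal collection $\W$, the graph $\Gamma(\W)$ is connected.
\end{lemma}

\begin{proof}
This holds for the diagrams of Theorem~\ref{thm:BCM}, so by Theorem~\ref{thm:OS} it suffices to check that square moves preserve it. A move of type (III) that affects the graph replaces the path $Jb,\,Ir,\,Ja,\,Ir'$ by the path $Ir,\,Jb,\,Ir',\,Ja$ on the same vertices.

Let a move of type (I) or (II) remove $\Delta$ and add $\Delta'$. Each of these shares its row set with a companion, so any new edge is attached to the graph. Also, no minor with the same column set as $\Delta$ is weakly separated from $\Delta'$. In type (I), the signs alternate at $a,b,c,d$. In type (II), they alternate at $a,b,c$ and any row used only by the larger minor. So $\Delta$ is the only member of $\W$ with its column set, and any removed edge leads to a leaf. The transposed moves are symmetric.
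\end{proof}

\begin{theorem}\label{thm:main}
For a maximal collection $\W$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Sigma_k(\W)$ has a tight completion by irreducible polynomials.
\item $\Sigma_k(\W)$ has a tight completion by minors.
\item $\W_{\le k}$ is narrow.
\item $\W_{\le k}$ lies in the extended cluster of a fundamental $k$-seed consisting of minors.
\end{enumerate}
If $\W$ comes from a double wiring diagram, they are also equivalent to:
\begin{enumerate}[label=\textup{(\roman*)},start=5]
\item At each crossing in track $k$, the labels of the $k$ lowest wires of the other color form an interval.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{cor:extend} gives (iii)$\Rightarrow$(iv), Theorem~\ref{thm:BCM} gives (iv)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) holds because minors are irreducible.

Assume (i), and let $T$ be the resulting test. By Theorem~\ref{thm:ess}, after rescaling test variables, $T$ contains every $s_p$. The corner minors $s_{m1}$ and $s_{1m}$ lie in $\W$. So by Lemma~\ref{lem:conn}, there is a simple path in $\Gamma(\W)\subseteq\Gamma(T)$ from the row set $R_m$ to the row set $R_1$. By Proposition~\ref{prop:path} its edges are solid minors. Their positions, together with $(m,1)$ and $(1,m)$, form a rook path. All these minors lie in $\W$, so Lemma~\ref{lem:narrow} gives (iii).

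Now let $\W$ come from a diagram. A blue crossing in track $k$ separates chambers $\Delta_{I,J}$ and $\Delta_{I,J'}$ with $|J\cup J'|=k+1$. If $I$ is not an interval, then $\max I-\min I\ge k$, and these two minors violate (iii). Red crossings are symmetric, so (iii) implies (v).

Conversely, assume (v). A chamber in track $k$ bounded by crossings of different colors is then solid. These chambers and the two ends of the track give a rook path, and Lemma~\ref{lem:narrow} gives (iii).
\end{proof}

Cluster variables are irreducible~\cite{GLS}. So conditions (i)--(iv) also characterize the $k$-seeds with a tight completion by cluster and frozen variables of the total positivity cluster algebra.

\begin{example}
Condition (v) holds whenever all red crossings precede all blue ones. Take $n=4$, $k=2$, any red word, and then the blue word $f_2f_3f_1f_2f_1f_3$. The column sets in track $2$ are $12$, $13$, and $34$. Since $23$ is missing, this $2$-seed is not fundamental, although it has a tight completion by minors. So sub-cluster algebras outside the family of~\cite{BCM} do give tests of size $n^2$.
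\end{example}

\section{Rational Test Variables}\label{sec:rat}

We now remove the requirement that test variables be irreducible polynomials.

\begin{proposition}\label{prop:sharp}
If $k\in\{1,n-1,n\}$, then $\Sigma_k(\W)$ has a tight completion if and only if $\W_{\le k}$ is narrow. If $2\le k\le n-2$, some double wiring diagram violates condition \textup{(v)} but has a tight completion, consisting of minors and one product of two minors.
\end{proposition}

\begin{proof}
For $k=n$ every set of minors is narrow, and for $k=1$ every $\W_{\le1}$ is narrow by Lemma~\ref{lem:ws}. For $k=n-1$ the only dead vertex is $\det X$, so a tight completion has $1=(n-k)^2$ member. Theorem~\ref{thm:number} and Lemma~\ref{lem:narrow} then show that $\W_{\le k}$ is narrow. The converse is Corollary~\ref{cor:extend}.

Let $2\le k\le n-2$. Write the red word $r_{n-1}\cdots r_1$ as $u\,e_k\,u'$, displaying its last $e_k$. Choose a blue word beginning with $(f_2\cdots f_{n-1})(f_1\cdots f_{n-2})$, which moves wire $2$ and then wire $1$ above wires $3,\dots,n$. Write it as $vv'$ with $v=f_2\cdots f_k$. Let $C$ be the set of minors of order at most $k$ in the diagram $u\,v\,e_k\,v'\,u'$. Put $K=[3,k]$ and $J=K\cup\{1,k+1\}$. Track $k$ begins
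\[
s_{m1},\ \dots,\ s_{21},\ \Delta_{R_2,J},\ \Delta_{R_1,J},\ s_{13},
\]
and columns $1$ and $2$ do not return to it. So (v) fails, and $s_{11},s_{12}\notin C$.

During $v\,e_k\,v'$, the $k-1$ lowest red wires are $[2,k]$. Hence $C$ contains $g=\Delta_{[2,k],K\cup\{1\}}$ and $g'=\Delta_{[2,k],K\cup\{k+1\}}$, and the only member of $C$ involving $x_{11}$ is $\Delta_{R_1,J}$. The only entry involved in $C$ with both indices greater than $k$ is $x_{k+1,k+1}$. So $C\setminus\{\Delta_{R_1,J}\}$ is narrow. By Corollary~\ref{cor:extend} it lies in a test $T$ of $n^2$ minors, which contains every $s_p$ by Theorem~\ref{thm:ess}. Set
\[
T'=\bigl(T\setminus\{s_{11},s_{12}\}\bigr)\cup\{s_{11}s_{12},\ \Delta_{R_1,J}\}\supseteq C.
\]

Every $k$-positive matrix passes $T'$. Conversely, suppose a matrix passes $T'$. With $h=\Delta_{[2,k],[2,k]}$, identity~\eqref{eq:three} reads
\[
\Delta_{R_i,J}\,h=s_{i1}\,g'+s_{i2}\,g\qquad(i=1,2).
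\]
The case $i=2$ gives $h>0$. The case $i=1$ then shows that $s_{11}$ and $s_{12}$, which have the same sign, are positive. So the matrix passes $T$, and $T'$ is a test.
\end{proof}

For $k=2$ the weaker condition that replaces (v) can be found exactly.

\begin{theorem}\label{thm:two}
Let $n\ge3$. The $2$-seed of a double wiring diagram has a tight completion if and only if both of the following hold: whenever two consecutive $f_2$'s enclose an $e_2$, they enclose an $f_3$; and whenever two consecutive $e_2$'s enclose an $f_2$, they enclose an $e_3$.
\end{theorem}

\begin{proof}
Let $C$ be the set of minors in tracks $1$ and $2$. We read the diagram from left to right, and call the two lowest wires of a color its current \emph{pair}. For a \emph{cell} $p=(i,j)\in[n-1]^2$ and a nonempty set $E$ of cells, put
\[
y_p=\frac{s_p}{x_{i,j+1}x_{i+1,j}},\qquad L(E)=\prod_{p\in E}(1+y_p)-1.
\]
The $y_p$ and the entries of the first row and column form a chart. If a $2$-minor has rows $i<i'$, columns $j<j'$, and hull $H$, then telescoping gives
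\begin{equation}\label{eq:L}
\Delta_{ii',jj'}=x_{ij'}\,x_{i'j}\,L(H).
\end{equation}

\emph{Necessity.} Suppose two consecutive $f_2$'s enclose an $e_2$ but no $f_3$. The blue pairs around them are $ab,ac,bc$ for some $a<b<c$. The lowest blue wire changes from $a$ to $c$ between them, so $x_{ra},x_{rc}\in C$ for some $r$. The red pairs $I,I'$ at the two crossings differ, and so do the intervals $A=[\min I,\max I-1]$ and $A'=[\min I',\max I'-1]$.

Choose cells $p\in A\times[a,b-1]$ and $q\in A'\times[b,c-1]$, one of which has its row outside $A\cap A'$. List the $y$'s first in the chart, with that one last among them and the other next to last. Then $\nu(L(H))=\nu(y_p)$ for the hulls of $\Delta_{I,ab}$ and $\Delta_{I,ac}$, and $\nu(L(H))=\nu(y_q)$ for the hulls of $\Delta_{I',ac}$ and $\Delta_{I',bc}$. Also $\nu(x_{ij})=\nu(x_{i1}x_{1j}/x_{11})$. So \eqref{eq:L} gives
\[
\nu(\Delta_{I,ac}\,\Delta_{I',bc}\,x_{ra})=\nu(\Delta_{I,ab}\,\Delta_{I',ac}\,x_{rc}).
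\]
These are six distinct members of $C$, so Lemma~\ref{lem:parity} rules out a tight completion. The other color is symmetric.

\emph{Sufficiency, step 1: simplifying the diagram.} Suppose two consecutive $f_2$'s enclose no $f_3$, and hence no $e_2$. They enclose exactly one $f_1$, and we can slide them next to it without changing any chamber minor. The braid move $f_2f_1f_2\to f_1f_2f_1$ is a mutation of the $2$-seed. It preserves the hypothesis and removes a crossing from track $2$. So we may assume that any two consecutive $f_2$'s enclose an $f_3$, and likewise in red.

Call a wire \emph{low} if it is ever the lowest of its color. Say there are $u+1$ red and $v+1$ blue low wires; wires $1$ and $n$ are among them. While a wire is lowest, the label of the second lowest moves monotonically from the previous low label to the next. So a pair consists either of two neighboring low wires, or of a low wire and a wire in an adjacent gap between low labels.

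A wire $x$ that is not low belongs to at most one pair. Indeed, suppose that a blue $x$ is paired with both $b$ and $b'$, where $b<x<b'$. The wire that replaces $x$ in the first pair stays below $x$, so it is $b'$. Symmetrically, $x$ returns by replacing $b$. So the pairs $bx,bb',xb'$ are consecutive. The three lowest wires are the same at both crossings, so no $f_3$ lies between them, contrary to our assumption.

Let $w$ be the number of wires, of either color, that belong to a pair but are not low. There are $u+v+w$ pairs, so counting the chambers of the two tracks gives
\begin{equation}\label{eq:count}
|C|=(u+v+1)+(u+v+w-1)=2u+2v+w.
\end{equation}
The low rows and columns cut the cells into $uv$ rectangular blocks. The hull of each chamber in track $2$ lies in one block. From left to right, these hulls visit a sequence of adjacent blocks $Q_1,\dots,Q_{u+v-1}$, running from the lower left to the upper right.

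\emph{Step 2: a Laurent monomial for each visited block.} Let $x_{ab}$ be the $t$-th bounded chamber of track $1$, where $1\le t\le u+v-1$. Along this chamber the red pairs have the form $\{a,i\}$ with $i$ decreasing, and the blue pairs have the form $\{b,j\}$ with $j$ increasing. Call such a pair \emph{early} if $i>a$ or $j<b$, respectively, and \emph{late} otherwise. A chamber above $x_{ab}$ with zero, one, or two late pairs has its hull in $Q_{t-1}$, $Q_t$, or $Q_{t+1}$, respectively.

Let $V_0$ be the pair that crosses at the left end of $x_{ab}$. Given $V_s$, let $V_{s+1}$ be the pair of the other color at the last moment along $x_{ab}$ when $V_s$ is current. Stop on reaching the pair $V_\ell$ that crosses at the right end. Consecutive terms label a chamber of track $2$, and $V_{s+2}$ occurs strictly later than $V_s$. The pair $V_0$ is early, $V_\ell$ is late, and $V_{s+2}$ is late whenever $V_s$ is. So the chambers in this sequence with exactly one late pair form a single run, of odd length $2r+1$. Up to transposition, their hulls are
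\[
A_0\times B_1,\ A_1\times B_1,\ A_1\times B_2,\ \dots,\ A_r\times B_{r+1},
\]
where the intervals $B_1\subsetneq\dots\subsetneq B_{r+1}$ come from the late pairs.

Divide each chamber minor $\Delta_{\{a,i\},\{b,j\}}$ in the sequence by $x_{aj}x_{ib}$. By \eqref{eq:L}, the quotient is $L(H)$ if exactly one pair is late, and $L(H)/(1+L(H))$ otherwise. Let $h_t$ be the product of these quotients with alternating exponents $\pm1$. The entries from $V_1,\dots,V_{\ell-1}$ cancel, and those from $V_0$ and $V_\ell$ are the neighbors of $x_{ab}$ in track $1$. So $h_t$ is a Laurent monomial in $C$. Choose the exponents so that $h_t$ equals
\[
g_t=L(A_0\times B_1)\prod_{s=1}^{r}\frac{L(A_s\times B_{s+1})}{L(A_s\times B_s)}
\]
times factors $\bigl(L(H)/(1+L(H))\bigr)^{\pm1}$ with $H$ in $Q_{t-1}$ or $Q_{t+1}$. Blocks are visited in order, so it cannot happen that $h_t$ involves $Q_{t+1}$ and $h_{t+1}$ involves $Q_t$. We can therefore reorder the indices so that each $h_t$ involves, besides $Q_t$, only blocks that come earlier in the new order.

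\emph{Step 3: the test variables.} For each $t$, consider the disjoint subsets $E_1=A_0\times B_1$ and $E_{s+1}=A_s\times(B_{s+1}\setminus B_s)$, for $1\le s\le r$, of $Q_t$. List the cells of each such set $E$ in some order, and let $E^{(j)}$ consist of the first $j$. We take:
\begin{enumerate}[label=(\alph*)]
\item $L(A_s\times B_{s+1})/L(A_s\times B_s)-1$, for each $t$ and $1\le s\le r$;
\item $L(E^{(j+1)})/L(E^{(j)})-1$, for each set $E$ and $1\le j<|E|$;
\item $y_p$, for each cell $p$ in none of the sets $E$;
\item $x_{i1}$ for each red wire $i$ in no pair, and $x_{1j}$ for each blue wire $j$ in no pair.
\end{enumerate}
There are $(n-1)^2-(u+v-1)\ge1$ functions in (a)--(c), and $2n-(u+v+2)-w$ in (d). With \eqref{eq:count}, the total is $n^2$. Let $G$ be the product of all entries and of the numerators of $L(E)$ over all nonempty sets of cells. Replace one test variable, written $N/N'$ in lowest terms, by $NN'G^2$. All the functions are positive on $2$-positive matrices.

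Conversely, suppose that they and $C$ are positive at some matrix. Then $G\ne0$ there, so all the formulas above can be evaluated as written. By (b), if $L(E)>0$ for one of our sets $E$, then $0<L(E^{(1)})<L(E^{(2)})<\cdots$, so $y_p>0$ on $E$.

Suppose $g_t>0$. Then (a) gives $L(E_1)>0$. If $y_p>0$ on $E_1,\dots,E_s$, then (c) gives $L(A_s\times B_s)>0$. Now (a) gives $L(A_s\times B_{s+1})>L(A_s\times B_s)$, so $L(E_{s+1})>0$. Thus $y_p>0$ on all of $Q_t$. Every $h_t$ is positive, so induction in the order from step 2 shows that every $g_t$ is positive. Hence $y_p>0$ for all cells.

It follows that $x_{ij}$ has sign $\sigma_i\tau_j$ for some $\sigma_i,\tau_j\in\{\pm1\}$. The entries in track $1$ connect all low rows and columns, so we may take their signs to be $+1$. By \eqref{eq:L}, each chamber $\Delta_{ii',jj'}$ gives $\sigma_i\sigma_{i'}=\tau_j\tau_{j'}$. Since $\Gamma(C)$ is connected and contains a pair of low wires, all these products are $+1$. So every wire in a pair has sign $+1$, and (d) handles the other wires. All entries and all $s_p$ are now positive, so the matrix is $2$-positive.
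\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} C. Andradas, L. Br\"ocker, and J. M. Ruiz, \emph{Constructible Sets in Real Geometry}, Springer, 1996.

\bibitem{BCM} A. Brosowsky, S. Chepuri, and A. Mason, Parametrizations of $k$-nonnegative matrices: cluster algebras and $k$-positivity tests, \emph{J. Combin. Theory Ser. A} 174 (2020), 105217. Numbering follows arXiv:1712.05037.

\bibitem{CJS} M. Chmutov, P. Jiradilok, and J. Stevens, Double rim hook cluster algebras, arXiv:2107.10826.

\bibitem{FJ} S. M. Fallat and C. R. Johnson, \emph{Totally Nonnegative Matrices}, Princeton University Press, 2011.

\bibitem{FJS} S. Fallat, C. R. Johnson, and A. D. Sokal, Total positivity of sums, Hadamard products and Hadamard powers: results and counterexamples, \emph{Linear Algebra Appl.} 520 (2017), 242--259.

\bibitem{Fekete} M. Fekete and G. P\'olya, \"Uber ein Problem von Laguerre, \emph{Rend. Circ. Mat. Palermo} 34 (1912), 89--120.

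\bibitem{FWZ} S. Fomin, L. Williams, and A. Zelevinsky, \emph{Introduction to Cluster Algebras}, Chapters 1--3 and 6, arXiv:1608.05735 and arXiv:2008.09189.

\bibitem{FZ} S. Fomin and A. Zelevinsky, Total positivity: tests and parametrizations, \emph{Math. Intelligencer} 22 (2000), 23--33.

\bibitem{GP} M. Gasca and J. M. Pe\~na, Total positivity and Neville elimination, \emph{Linear Algebra Appl.} 165 (1992), 25--44.

\bibitem{GLS} C. Geiss, B. Leclerc, and J. Schr\"oer, Factorial cluster algebras, \emph{Doc. Math.} 18 (2013), 249--274.

\bibitem{LZ} B. Leclerc and A. Zelevinsky, Quasicommuting families of quantum Pl\"ucker coordinates, \emph{Amer. Math. Soc. Transl. Ser. 2} 181 (1998), 85--108.

\bibitem{OPS} S. Oh, A. Postnikov, and D. E. Speyer, Weak separation and plabic graphs, \emph{Proc. Lond. Math. Soc.} 110 (2015), 721--754.

\bibitem{OS} S. Oh and D. E. Speyer, Links in the complex of weakly separated collections, \emph{J. Comb.} 8 (2017), 581--592; arXiv:1405.5191.

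\bibitem{Scott} J. S. Scott, Grassmannians and cluster algebras, \emph{Proc. London Math. Soc.} 92 (2006), 345--380.

\end{thebibliography}
\end{document}
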